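\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\proof{\noindent{\rm\bf Proof:\quad}}
\def\qed{\hfill$\Box$\medskip}
\def\Mbar{\overline{\mathcal{M}}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\Ex{\mathbb{E}}
\def\Prob{\mathbb{P}}

\title{\bf The slope of the Harris--Morrison curves of branched covers,
and its asymptotic form for large genus and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simply branched covers of the projective line of genus $g$ and degree $k$,
with one moving branch point, form a curve in the moduli space of stable
curves. The ratio $\delta_0/\lambda$ for this curve is expressed through a
cancellation-free average over rooted trees, and its asymptotic form is found
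as $g$ and $k$ tend to infinity at arbitrary rates. For the least degree at
which the curves sweep out the moduli space, the heuristic of Harris and
Morrison gives the slope as $576/(5g)$. We prove that the slope is asymptotic
to $\sigma_*/g$, where $\sigma_*=115.1676\ldots$ is an explicit constant
strictly less than $576/5$.
\end{abstract}

\section{Introduction and Background}\label{Sintro}

Let $g,k\ge2$ and $b=2g+2k-2$. A connected, simply branched cover of the
projective line of genus $g$ and degree $k$ has $b$ branch points. Fix $b-1$ of
them in general position, let the last one move, and let $Z=Z_{g,k}$ be the
resulting complete curve of admissible covers. It maps to the moduli space
$\Mbar_g$ of stable curves. We write
$$
s(g,k)=\frac{\delta\cdot Z}{\lambda\cdot Z},\qquad
s_0(g,k)=\frac{\delta_0\cdot Z}{\lambda\cdot Z},
$$
where $\lambda$ is the Hodge class, $\delta$ is the total boundary class and
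$\delta_0$ is the class of the irreducible nodal curves. The problem treated
here is to find the behaviour of these \emph{slopes} in large genus.

The curves $Z_{g,k}$ were introduced by Harris and Morrison~\cite{HM}. They
sweep out $\Mbar_g$ when $k\ge k_0=\lfloor(g+3)/2\rfloor$. In that case an
effective divisor of class $a\lambda-\sum b_i\delta_i$, with all $b_i>0$,
satisfies $a/b_0\ge s_0(g,k)$. Harris and Morrison expressed $s(g,k)$ in terms
of numbers of transitive factorizations into transpositions. From conjectured
estimates for these numbers~\cite[pp.~351--352]{HM} they arrived at the value
$576/(5g)$ for $k=k_0$. This value has remained heuristic
(see~\cite{CFM,P2,BG}), and the same estimates are a hypothesis in the work of
Beorchia and Zucconi~\cite{BZ}. Pandharipande~\cite{P2} avoided the analysis of
covers by using different curves, whose slope is exactly $60/(g+4)$.

Recently Bakker and Grushevsky~\cite{BG} proved that the infimum of the slopes
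of effective divisors has order $(\log g)^{-2}$. For large $g$ their lower bound
is stronger than any that the curves $Z_{g,k}$ can give, and we do not improve on
it. It does not determine the slopes of these curves. That question involves
connected Hurwitz numbers with genus proportional to degree. It is not covered by
the asymptotics for fixed genus or fixed degree in~\cite{DYZ}, for disconnected
covers in~\cite{CLW}, or for $2g/k-\log k\to\infty$ in~\cite{LT}.

A \emph{decorated tree} $T$ of size $k$ is a rooted tree on the vertex set
$\{1,\ldots,k\}$, with an integer $m_v\ge0$ attached to each vertex $v$ other
than the root. Sums and products over $v$ always omit the root. The \emph{hook
length} $h_v$ is the number of descendants of $v$, including $v$ itself. The
\emph{genus} of $T$ is $\sum_v m_v$, and its \emph{weight} is
$$
W(T)=\frac1{k!}\prod_v a_{m_v}h_v^{2m_v},
\qquad\mbox{where}\quad a_m=\frac{2}{(2m+2)!}.
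$$
Let $\cT_{g,k}$ be the set of decorated trees of genus $g$ and size $k$, let
$u_{g,k}$ be its total weight, and let $\Ex_{g,k}$ denote the average over
$\cT_{g,k}$ with respect to $W$. Our first result is exact.

\begin{theorem}\label{T1}
For $g,k\ge2$,
$$
\frac{12}{s_0(g,k)}=1+\frac1{k(k-1)}\,
\Ex_{g-1,k}\left[\sum_v\frac{2m_v}{2m_v+3}\,h_v^2\right].
$$
\end{theorem}

For $z>0$ let
\begin{equation}\label{e1}
c=z\coth z,\qquad w=\frac{z^2}{\sinh^2z},\qquad
\sigma(z)=\frac{24z^2\,(c+w-2)}{c^2+2cw-3c+z^2/3}.
\end{equation}
We shall see that $c+w-2$ increases from $0$ to $\infty$, and that $\sigma$
increases from $42$ to $\infty$. The main result is the following.

\begin{theorem}\label{T2}
Let $z=z(g,k)$ be the positive solution of $c+w-2=2g/k$. Then, as
$\min(g,k)\to\infty$,
$$
s_0(g,k)=\frac{\sigma(z)}{g}\,(1+o(1)).
$$
The same formula holds for $s(g,k)$ if, in addition, $k=o(g^{4/3})$.
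\end{theorem}

The case considered by Harris and Morrison is $k=k_0$.

\begin{corollary}\label{C1}
Let $z_*=5.99903\ldots$ be the solution of $c+w=6$, and let
$w_*=w(z_*)=0.000886\ldots$. Then
$$
\lim_{g\to\infty}g\,s(g,k_0)
=\lim_{g\to\infty}\ \sup_{k\ge k_0}\ g\,s_0(g,k)=\sigma_*,
$$
where
$$
\sigma_*=144\,\frac{36-13w_*+w_*^2}{45-2w_*-w_*^2}=115.1676\ldots<\frac{576}5.
$$
\end{corollary}

Thus the predicted order $1/g$ is correct, and the predicted constant is not. The
number $576/5$ is what results from replacing $w_*$ by $0$.

\section{Proof of the tree formula}\label{Stree}

Let $N=N(g,k)$ be $1/k!$ times the number of sequences $(\tau_1,\ldots,\tau_b)$ of
transpositions in $\mathfrak{S}_k$ that have product $1$ and act transitively.
This definition makes sense for all $g\ge0$ and $k\ge1$. Write
$N=N_1+N_{2,2}+N_3$ (for $b\ge2$), according as $\tau_1\tau_2$ is the identity, a
product of two disjoint transpositions, or a $3$-cycle. Deleting an equal pair
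$\tau_1=\tau_2$ leaves one or two orbits, so
\begin{equation}\label{e2}
N_1=\binom k2N(g-1,k)+\frac12\sum_{\substack{g_1+g_2=g\\ i+j=k}}
\binom{b-2}{2g_1+2i-2}\,ij\,N(g_1,i)N(g_2,j).
\end{equation}
The first lemma is the calculation of Harris and
Morrison~\cite[Cor.~3.15]{HM}. We give the derivation in order to fix the
normalization, in which a cover is counted with the reciprocal of the order of its
automorphism group.

\begin{lemma}\label{L1}
For $g,k\ge2$,
\begin{align*}
12\,\lambda\cdot Z&=(b-1)\left(3N_1+\tfrac13N_3\right)-3N,\\
\delta_0\cdot Z&=(b-1)\,k(k-1)\,N(g-1,k),\\
(\delta-\delta_0)\cdot Z&=(b-1)\sum_{\substack{g_1+g_2=g,\ i+j=k\\ g_1,g_2\ge1}}
\binom{b-2}{2g_1+2i-2}\,ij\,N(g_1,i)N(g_2,j).
\end{align*}
\end{lemma}
\proof The curve $Z$ has degree $N$ over the line traced by the moving point. The
family of targets over this line is a product of two lines blown up at $b-1$
points. Its relative dualizing class has square $-(b-1)$, and has degree $1$ on
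each fixed section and $b-3$ on the moving section. These degrees add up to
$2b-4$. By the Riemann--Hurwitz formula, the relative dualizing class of the
family of covers has square
$$
N\left(-k(b-1)+\tfrac32(2b-4)\right).
$$
At each of the $b-1$ collisions, a node of the cover with ramification index $m$
counts $1/m$ for each sheet of $Z$. The indices are the cycle lengths of
$\tau_1\tau_2$, so the number of nodes is $(b-1)(kN-3N_{2,2}-\frac83N_3)$. By
Mumford's relation, $12\,\lambda\cdot Z$ is the sum of these two numbers.

If $\tau_1\ne\tau_2$, the stable model of the limiting cover is smooth. If
$\tau_1=\tau_2$, the cover contains a rational bridge, which contracts to a node
of multiplicity $2$. This node is nonseparating for the first term
of~(\ref{e2}). It is separating for the other terms, and it then survives in the
stable model exactly when $g_1,g_2\ge1$. \qed

For a partition $\nu$, let $\dim\nu$ be the degree of the corresponding
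irreducible character, and let $e(\square)$ be the content of a cell $\square$ of
$\nu$. Put $D=q\,\partial/\partial q$. We use one result from the theory of
integrable hierarchies. For an arbitrary function $r$ on the integers, the series
$$
\Xi_n=\sum_\nu\left(\frac{\dim\nu}{|\nu|!}\right)^2q^{|\nu|}
\prod_{\square\in\nu}r\big(n+e(\square)\big)
$$
satisfy the Toda equation
\begin{equation}\label{e3}
D^2\log\Xi_0=q\,r(0)\,\frac{\Xi_1\,\Xi_{-1}}{\Xi_0^2}.
\end{equation}
For $r(n)=e^{\beta n}$ this was predicted by Pandharipande~\cite{P1} and proved by
Okounkov~\cite{O}. For general $r$ see Orlov and Scherbin~\cite{OS}.

Take $r(n)=e^{\beta n+\epsilon n^2}$, and write
$\log\Xi_0=F+\epsilon G+O(\epsilon^2)$. Let
$$
P=DF,\qquad V=D^2F,\qquad F'=\partial F/\partial\beta.
$$
The sum of the Jucys--Murphy elements of $\mathfrak{S}_k$ is the sum of the
transpositions. The sum of their squares is $\binom k2$ plus the sum of the
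$3$-cycles. Their eigenvalues are the contents~\cite{J}. Hence Frobenius' formula,
together with~(\ref{e2}), gives
\begin{gather*}
F=\sum_{g,k}N\,\frac{q^k\beta^b}{b!},\qquad
\frac{D(D-1)F+P^2}2=\sum_{g,k}N_1\,\frac{q^k\beta^{b-2}}{(b-2)!},\\
G=\sum_{g,k}\left(N_1+\tfrac13N_3\right)\frac{q^k\beta^{b-2}}{(b-2)!},
\end{gather*}
where $k\ge2$ in the last two sums. So if
$$
K=G+P^2-3F'/\beta,
$$
then Lemma~\ref{L1} shows that, for $g,k\ge2$,
\begin{equation}\label{e4}
[q^k\beta^{b-2}]\,K=\frac{(12\lambda-\delta_0)\cdot Z}{(b-1)!}.
\end{equation}

We now find a linear equation for $K$. Let $E$ be the substitution
$q\mapsto qe^\beta$, and let
$$
\Delta=E+E^{-1}-2,\qquad\nabla=E-E^{-1},\qquad\cL=V^{-1}D^2-\Delta.
$$
The series $\Xi_{\pm1}$ is obtained from $\Xi_0$ by replacing $(q,\beta)$ with
$(qe^{\pm\beta+\epsilon},\beta\pm2\epsilon)$. At $\epsilon=0$,
equation~(\ref{e3}) therefore reads
\begin{equation}\label{e5}
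V=q\exp(\Delta F).
\end{equation}
The logarithmic derivatives of~(\ref{e3}) with respect to $q$, $\beta$ and
$\epsilon$ give
\begin{equation}\label{e6}
DV=V(1+\Delta P),\qquad\cL F'=\nabla P,\qquad\cL G=(\Delta+2)P+2\nabla F'.
\end{equation}

\begin{lemma}\label{L2}
$\cL K=(\Delta+6)V-3\,\nabla P/\beta$.
\end{lemma}
\proof Let $H=(E-1)P$, so that $\Delta P=H-E^{-1}H$ and $\nabla P=H+E^{-1}H$. We
need the identity
\begin{equation}\label{e7}
H^2=2(E-1)F'-(E+1)(V-P).
\end{equation}
This is the first modified KP equation, but it can also be deduced
from~(\ref{e6}). Let $R$ be the left side minus the right side, and let
$Q=V\,\nabla P-2DF'$. Since $D(V-P)=V\Delta P$, we have
\begin{align*}
DR&=2H\,(E-1)V-2(E-1)DF'+(E+1)(V\Delta P)=(E-1)Q,\\
DQ&=V\big(\Delta P\,\nabla P+\nabla(V-P)-2\Delta F'\big)=V\,(1-E^{-1})R.
\end{align*}
All of $R$, $Q$ and $V$ are divisible by $q$. If $q^n$ divides $R$, then $q^{n+1}$
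divides $Q$ by the second equation, and so it divides $R$ by the first. Hence
$R=0$.

Next, $D^2(P^2)=2V^2+2PV(1+\Delta P)$ and
$\Delta(P^2)=2P\Delta P+(1+E^{-1})(H^2)$. With~(\ref{e7}), these give
$$
\cL(P^2)=2V+2P-2\nabla F'+(\Delta+4)(V-P).
$$
Adding $\cL G-3\cL F'/\beta$ from~(\ref{e6}) completes the proof. \qed

\proof{\bf [Theorem~\ref{T1}]}
Introduce the operators
$$
\Omega=\sum_{m\ge0}a_m(\beta D)^{2m},\qquad
\Omega_1=\sum_{m\ge1}(m^2-1)\,a_m(\beta D)^{2m}.
$$
Then $\Delta=\beta^2D^2\Omega$. Put $x=\beta^2q$ and $U=\beta^2V$.
Equation~(\ref{e5}) becomes $U=x\exp(\Omega U)$. Removal of the root shows that
the generating series for decorated trees satisfies the same equation. Therefore
\begin{equation}\label{e8}
U=\sum_{g,k}u_{g,k}\,x^k\beta^{2g},\qquad u_{g,k}=\frac{k^2N(g,k)}{b!}.
\end{equation}
Since
\begin{equation}\label{e9}
2\cosh y+4-6\,\frac{\sinh y}{y}=4\sum_{m\ge1}(m^2-1)\,a_my^{2m}
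=\sum_{m\ge0}\frac{2m}{2m+3}\,a_my^{2m+2},
\end{equation}
the right side of Lemma~\ref{L2} is $4\Omega_1V$. So $Y=\beta^4D^2K$ satisfies
$$
Y=U\,(\Omega Y+4\Omega_1U).
$$
This equation determines $Y$, because $x$ divides $U$.

Now replace $a_m$ by $a_m(1+4t(m^2-1))$, for $m\ge1$, in the weight of a decorated
tree. The resulting series satisfies $U_t=x\exp((\Omega+4t\Omega_1)U_t)$, so its
derivative at $t=0$ solves the equation for $Y$. By~(\ref{e4}),
$$
\frac{k^2\,(12\lambda-\delta_0)\cdot Z}{(b-1)!}
=4\sum_{T\in\cT_{g,k}}W(T)\sum_{v:\,m_v\ge1}(m_v^2-1)
=\sum_{T\in\cT_{g-1,k}}W(T)\sum_v\frac{2m_v}{2m_v+3}\,h_v^2.
$$
The last step lowers $m_v$ by one and uses $a_{m+1}/a_m=1/((2m+3)(2m+4))$. On the
other hand, Lemma~\ref{L1} and~(\ref{e8}) give
\begin{equation}\label{e10}
\frac{\delta_0\cdot Z}{(b-1)!}=\frac{k-1}k\,u_{g-1,k},\qquad
\frac{(\delta-\delta_0)\cdot Z}{(b-1)!}
=\sum_{\substack{g_1+g_2=g,\ i+j=k\\ g_1,g_2\ge1}}\frac{u_{g_1,i}\,u_{g_2,j}}{ij}.
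\end{equation}
The theorem follows from the first of these by division. \qed

Two cases serve as checks. For $k=2$ the theorem gives the hyperelliptic slope
$8+4/g$. For $(g,k)=(2,4)$ it gives
$10\,\lambda\cdot Z=\frac{469}{468}\,\delta_0\cdot Z$, while~(\ref{e10}) gives
$2\,\delta_1\cdot Z=\frac1{468}\,\delta_0\cdot Z$. This agrees with the relation
$10\lambda=\delta_0+2\delta_1$ on $\Mbar_2$.

\section{An explicit lower bound for the slope}\label{Sbound}

List the non-root vertices of a tree in weakly increasing order of hook length.
Each vertex is preceded by all of its proper descendants, so the $j$-th hook length
$h_{(j)}$ satisfies
\begin{equation}\label{e11}
h_{(j)}\le j,\qquad1\le j\le k-1.
\end{equation}
This is enough for a bound that holds in every genus.

\begin{corollary}\label{C2}
For $g,k\ge2$,
$$
\frac{12}{s_0(g,k)}\le\frac{2k+5}6-\frac{3k(k-1)}{4(2g+3k-5)}.
$$
In particular, $s_0(g,k_0)\ge2016/(19g+187)$ for $g\ge3$.
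\end{corollary}
\proof By~(\ref{e11}) and the Cauchy--Schwarz inequality, each tree in
$\cT_{g-1,k}$ satisfies
$$
\sum_v\frac{2m_vh_v^2}{2m_v+3}
\le\sum_{j=1}^{k-1}\left(j^2-\frac{3j^2}{2m_{(j)}+3}\right)
\le\frac{k(k-1)(2k-1)}6-\frac{3\binom k2^2}{2g+3k-5}.
$$
Theorem~\ref{T1} now gives the first inequality. For $g\ge3$ its right side
increases with $k$, and at $k=(g+3)/2$ it is
$$
\frac{g+8}6-\frac{3(g+1)(g+3)}{8(7g-1)}
\le\frac{g+8}6-\frac38\left(\frac g7+\frac{29}{49}\right)
\le\frac{19g+187}{168}.
$$
This gives the second inequality. \qed

For every $g\ge4$, this bound exceeds the slope $60/(g+4)$ of the curves
in~\cite{P2}.

\section{A proof of the asymptotic formula}\label{Sasym}

For a decorated tree of size $k$, let
$$
A=\sum_v\varphi(m_v)\left(\frac{h_v}k\right)^2,
\qquad\mbox{where}\quad\varphi(m)=\frac{2m}{2m+3}.
$$
The functions in~(\ref{e1}) satisfy $zc'=c-w$, $zw'=2w(1-c)$ and $c^2=w+z^2$. It
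follows by differentiation that
\begin{align}
z\,(c+w-2)&=2\int_0^z(1-w(y))(c(y)-1)\,dy,\label{e12}\\
z\left(c^2+2cw-3c+\frac{z^2}3\right)
&=\int_0^z(1-w(y))\big(4y^2+6w(y)-6c(y)\big)\,dy.\label{e13}
\end{align}
The first integrand is positive and increasing. So $c+w-2$ increases from $0$ to
$\infty$, and $z(g,k)$ is well defined. With $z=z(g,k)$, put
$$
\alpha=\frac{12g}{\sigma(z)}=\frac k{4z^2}\left(c^2+2cw-3c+\frac{z^2}3\right).
$$
Theorem~\ref{T1} states that $12/s_0=1+\frac k{k-1}\Ex_{g-1,k}A$. We shall show
that $\Ex_{g-1,k}A\sim\alpha$ and $\alpha\to\infty$.

The main tool is the following estimate for products over hook lengths. Its error
term contains no $\log k$, which is what allows $k$ to be arbitrarily large
compared with $g$. Let $\omega(f)=\log f+1/f-1$.

\begin{lemma}\label{L3}
Fix $C>0$. Let $1=f_0\le f_1\le\cdots\le f_k$ satisfy $f_j-f_{j-1}\le\gamma j$,
where $\gamma k^2\le C$. Let $r_j$ be the mean of $\prod_vf_{h_v}$ over the
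$j^{j-1}$ rooted trees on $\{1,\ldots,j\}$. Then, uniformly as
$\gamma^2k^5\to\infty$,
$$
\log r_k=\sum_{j=1}^k\omega(f_j)+o(\gamma^2k^5).
$$
\end{lemma}
\proof The hypotheses imply that $\gamma\to0$. Let $\pi_i=i^{i-1}e^{-i}/i!$. These
numbers sum to $1$, and $i\pi_i$ is decreasing. By Stirling's formula,
$\pi_i\ge i^{-3/2}/3$ and $\sum_{i>a}\pi_i\le2a^{-1/2}$ for $a>0$.

The series $\sum_j\pi_jr_jx^j$ is equal to $(x/e)\exp\sum_jf_j\pi_jr_jx^j$.
Differentiation gives, for $j\ge2$,
\begin{equation}\label{e14}
r_j=\sum_{i=1}^{j-1}p_j(i)\,r_i\,f_{j-i}\,r_{j-i},
\qquad p_j(i)=\pi_i\,\frac{(j-i)\pi_{j-i}}{(j-1)\pi_j}\ge\pi_i.
\end{equation}
The case in which every $f_j=1$ shows that $\sum_{i<j}p_j(i)=1$.

For $\theta\ge0$, let $\Lambda(\theta)=\sum_{i\ge1}\pi_i(1-e^{-i\theta})$. The
functional equation for rooted trees gives $\theta=-\log(1-\Lambda)-\Lambda$.
Consequently
\begin{equation}\label{e15}
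\Lambda(\omega(f))=1-\frac1f\quad(f\ge1),\qquad
\Lambda'(\theta)=\frac{1-\Lambda}{\Lambda}\ge\frac{e^{-1-\theta}}{\sqrt{2\theta}}.
\end{equation}
Write $\theta_j=\omega(f_j)$, $\Theta_j=\theta_1+\cdots+\theta_j$ and
$R_j=f_jr_j$. Since $f_j-1\le\gamma j^2$ and $0\le\omega'(f)\le f-1$, we have
\begin{equation}\label{e16}
\theta_j\le\gamma^2j^4/2,\qquad0\le\theta_j-\theta_{j-1}\le\gamma^2j^3.
\end{equation}

\smallskip
\noindent\emph{The lower bound.} We show by induction that $R_j\ge e^{\Theta_j}$.
This holds for $j=1$. The distribution $p_j$ is obtained from $\pi$ by moving the
mass at $i\ge j$ to smaller values of $i$. Hence, by~(\ref{e14}), (\ref{e15}) and
$r_i\ge1$,
$$
R_j\ge f_je^{\Theta_j}\sum_{i<j}p_j(i)e^{-i\theta_j}
\ge f_je^{\Theta_j}\big(1-\Lambda(\theta_j)\big)=e^{\Theta_j}.
$$

\smallskip
\noindent\emph{The upper bound.} Fix $0<\eta<1$, and put
$B=27\eta^{-3/2}e^{1+C^2}$ and $M=216B$. Let
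$$
\psi_j=\theta_j+\eta\gamma^2j^4+M\gamma j^{3/2},\qquad
\Psi_j=\psi_1+\cdots+\psi_j.
$$
We show by induction that $R_j\le e^{\Psi_j}$ for $j\le k$, once $\gamma$ is small
enough. This holds for $j=1$. For $1\le i<j$, let
$$
d_i=\Psi_j-\Psi_i-\Psi_{j-i}=\sum_{l=1}^i(\psi_{j-i+l}-\psi_l)\ge0.
$$
By~(\ref{e14}) and the induction hypothesis,
$R_j\le f_je^{\Psi_j}\sum_{i<j}p_j(i)e^{-d_i}$. It therefore suffices to prove
that
\begin{equation}\label{e17}
\sum_{i<j}\pi_i(1-e^{-d_i})\ge1-\frac1{f_j}.
\end{equation}
Let $y=\gamma j^2$, so that $1-1/f_j\le y\le C$.

Suppose first that $\gamma j^{5/2}\ge B$. For $l\le i\le\eta j/20$, the
bounds~(\ref{e16}) give
$$
\psi_{j-i+l}-\psi_l\ge\theta_j-\frac\eta{20}y^2-\Big(\frac\eta{20}\Big)^4y^2
+\eta\,\frac{19^4-1}{20^4}\,y^2\ge\theta_j+\frac{\eta y^2}2.
$$
Also $\theta_j+\eta y^2/2\le y^2$ and $j^{-1/2}\le y/B$. So, by~(\ref{e15}), the
left side of~(\ref{e17}) is at least
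$$
\Lambda\Big(\theta_j+\frac{\eta y^2}2\Big)-2\Big(\frac{\eta j}{20}\Big)^{-1/2}
\ge1-\frac1{f_j}+\frac{\eta e^{-1-C^2}}3\,y-\frac{9y}{B\sqrt\eta}=1-\frac1{f_j}.
$$

Suppose next that $\gamma j^{5/2}<B$. For $i\le j/2$ we have $d_i\ge i\xi$, where
$\xi=M\gamma j^{3/2}/3$. Here $\xi\le M\gamma^{2/5}B^{3/5}\le1$ when $\gamma$ is
small, so $I=\min(j/2,1/\xi)\ge1$. The terms of~(\ref{e17}) with $i\le I$
contribute at least
$$
\frac\xi6\sum_{i\le I}i^{-1/2}\ge\frac\xi6\sqrt{\frac I2}
\ge y\,\min\left(\frac M{36},\ \sqrt{\frac M{216B}}\right)\ge y.
$$
Thus~(\ref{e17}) holds in both cases.

We have shown that
$0\le\log R_k-\Theta_k\le\eta\gamma^2k^5+M\gamma k^{5/2}$. Since $\log f_k\le C$
and $\eta$ is arbitrary, the lemma follows. \qed

\begin{lemma}\label{L4}
If $g\to\infty$ and $g/k$ is bounded, then $\alpha\to\infty$ and
$\Ex_{g-1,k}A\sim\alpha$.
\end{lemma}
\proof The parameter $z$ is bounded. By~(\ref{e12}), $g$ has the same order as
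$kz^4$. By Appendix~\ref{A1}, $\alpha$ has the same order as $g$. Put
$\beta=2z/k$. Choose a decorated tree of size $k$, and of unrestricted genus $X$,
with probability proportional to $W(T)\beta^{2X}$. Then $\Ex_{g-1,k}$ is the
expectation conditional on $X=g-1$.

For $|t_1|,|t_2|\le1$ and $0\le y\le1$, let
$$
f(y)=\sum_{m\ge0}a_m(2zy)^{2m}\,e^{t_1m+t_2y^2\varphi(m)},\qquad
\Phi(t_1,t_2)=k\int_0^1\omega(f(y))\,dy.
$$
The logarithmic derivative in $y$ of the $m$-th term of $f$ lies between $0$ and
$4m/y$. So $0\le f'(y)\le C_1z^2y$ for a constant $C_1$. Hence Lemma~\ref{L3}
applies to $f_j=f(j/k)$ with $\gamma=C_1z^2/k^2$, and $\gamma^2k^5$ has the order
of $g$. The function $\omega(f(y))$ is monotone and bounded, so
$\sum_j\omega(f_j)=\Phi+O(1)$. Therefore
$$
\log\Ex\,e^{t_1X+t_2A}=\Phi(t_1,t_2)-\Phi(0,0)+o(g).
$$
At $t_1=t_2=0$, with $c$ and $w$ evaluated at $zy$, we have $f=1/w$ and
$\omega'(f)=w(1-w)$. Moreover, using~(\ref{e9}) for the second equation,
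$$
w\,\frac{\partial f}{\partial t_1}=c-1,\qquad
w\,\frac{\partial f}{\partial t_2}=\frac{4(zy)^2+6w-6c}{4z^2}.
$$
By~(\ref{e12}) and~(\ref{e13}), the gradient of $\Phi$ at the origin is thus
$(g,\alpha)$. The function $f-1$ and its first two derivatives in $t_1,t_2$ are
$O(z^2)$, so the second derivatives of $\Phi$ are $O(kz^4)=O(g)$. Hence
$$
\log\Ex\,e^{t_1(X-g)+t_2(A-\alpha)}=O\big((t_1^2+t_2^2)g\big)+o(g).
$$
By Markov's inequality, for each $\eta>0$ there is $\kappa>0$ such that, for large
$g$,
\begin{equation}\label{e18}
\Prob(|X-g|>\eta g)+\Prob(|A-\alpha|>\eta g)\le e^{-\kappa g}.
\end{equation}

We show next that $\Prob(X=g-1)\ge e^{-o(g)}$. Condition on the underlying rooted
tree. Euler's product
$$
\sum_{m\ge0}a_m(\beta h)^{2m}x^m
=\prod_{n\ge1}\left(1+\frac{\beta^2h^2x}{4\pi^2n^2}\right)^2
$$
shows that $X$ is then a sum of independent Bernoulli variables, each with odds at
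most $z^2/\pi^2$. In particular, its variance is at most its mean $\mu$. Fix a
small $\eta>0$. By~(\ref{e18}) and Chebyshev's inequality, the trees for which
$|\mu-g|\le2\eta g$ have probability at least $1/2$ when $g$ is large.

Fix such a tree, and reweight the law of $X$ by $e^{tX}$, where $|t|\le1$. The
odds remain bounded, so the variance is at least a fixed positive multiple of the
mean. The variance is also the derivative of the mean with respect to $t$. Hence
the mean equals $g-1$ for some $t=O(\eta)$. For this $t$, the local limit theorem
for sums of independent Bernoulli variables (see~\cite{Pi}) shows that the value
$g-1$ has reweighted probability at least $\kappa'g^{-1/2}$, for a constant
$\kappa'>0$. That theorem is uniform in the summands, so it applies to convergent
infinite sums. Removing the reweighting and using Jensen's inequality, we find
that the conditional probability of $X=g-1$ is at least
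$$
\kappa'g^{-1/2}\,e^{t(\mu-g+1)}\ge e^{-O(\eta^2g)}.
$$
Since $\eta$ is arbitrary, $\Prob(X=g-1)\ge e^{-o(g)}$.

It now follows from~(\ref{e18}) that $(A-\alpha)/g\to0$ in probability,
conditionally on $X=g-1$. On that event $0\le A\le g$, so
$\Ex_{g-1,k}A=\alpha+o(g)$. \qed

\begin{lemma}\label{L5}
If $k\to\infty$ and $g/k\to\infty$, then $\Ex_{g-1,k}A\sim k/3\sim\alpha$.
\end{lemma}
\proof Here $z\to\infty$, so $\alpha\sim k/3$. By~(\ref{e11}), $A\le k/3$ for every
tree. For the lower bound, let $n=g-1$, $\beta=2n/\binom k2$ and $L=\beta k$. Then
$L\to\infty$ and $k\log L=o(n)$.

Consider the $k!$ rooted paths, which have hook lengths $1,\ldots,k-1$. Round the
numbers $\beta j/2$, up or down, to integers $m_j$ with sum $n$. Stirling's formula
gives $a_my^{2m}\ge\kappa\min(1,y^2)\,e^y(1+y)^{-3}$ whenever $|2m-y|<2$, where
$\kappa>0$ is an absolute constant. Also
$\prod_{j<k}\min(1,\beta^2j^2)\ge\prod_{j<k}(j/k)^2\ge e^{-2k}$. Hence
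\begin{equation}\label{e19}
u_{n,k}\,\beta^{2n}\ge e^{2n-o(n)}.
\end{equation}

Fix $\eta>0$ and an integer $M\ge1$, and call $v$ \emph{heavy} if $m_v\ge M$. The
sum of $a_m(\beta h_v)^{2m}$ over $m\ge M$ is at most $e^{\beta h_v}$, and its sum
over $m<M$ is at most $ML^{2M}$. Consider the decorated trees in which the hook
lengths of the heavy vertices add up to at most $(1-\eta)\binom k2$. Their
contribution to $u_{n,k}\beta^{2n}$ is at most
$$
\frac{k^{k-1}}{k!}\,(2ML^{2M})^k\,e^{2n(1-\eta)}=e^{2n(1-\eta)+o(n)},
$$
which is negligible by~(\ref{e19}).

For any other tree, let $h'_j=h_{(j)}$ if the $j$-th vertex is heavy, and $h'_j=0$
otherwise. Then $h'_j\le j$ and $\sum_j(j-h'_j)\le\eta\binom k2$, so
$\sum_j(j^2-(h'_j)^2)\le\eta k^3$. Thus $A\ge\varphi(M)(k/3-\eta k-1)$. The lemma
follows on letting $\eta\to0$ and $M\to\infty$. \qed

It remains to estimate the contribution of the reducible curves.

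\begin{lemma}\label{L6}
Uniformly for $g,k\ge2$, we have $s(g,k)=s_0(g,k)\big(1+O(kg^{-4/3})\big)$.
\end{lemma}
\proof We use two inequalities, valid for $n\ge1$:
\begin{equation}\label{e20}
n\,u_{n,k}\le k^3\,u_{n-1,k},\qquad
\sum_{\substack{n_1+n_2=n\\ i+j=k}}i\,n_2\,u_{n_1,i}\,u_{n_2,j}\le k\,u_{n,k}.
\end{equation}
For the first, lowering one decoration gives
$$
n\,u_{n,k}=\sum_{T\in\cT_{n-1,k}}W(T)\sum_v\frac{(m_v+1)\,h_v^2}{(2m_v+3)(2m_v+4)}.
$$
For the second, attach the root of a tree in $\cT_{n_1,i}$, with decoration $0$, to
any vertex $v_0$ of a tree in $\cT_{n_2,j}$, and distribute the labels in all ways.
The product of the vertex weights is multiplied by
$\prod_v(1+i/h_v)^{2m_v}\ge\sum_v2m_vi/h_v$, where $v$ runs over the non-root
vertices of the path from $v_0$ to the root. Each $v$ lies on this path for $h_v$
choices of $v_0$, so these factors add up to at least $2in_2$. Each tree in
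$\cT_{n,k}$ arises at most $k-1$ times. This proves~(\ref{e20}).

We now bound the sum in~(\ref{e10}). By symmetry we may suppose that $i\le j$. Let
$I=kg^{-1/3}$. Using the first inequality of~(\ref{e20}) in the first two cases, we
obtain
$$
\frac{u_{g_1,i}\,u_{g_2,j}}{ij}\le
\begin{cases}
8g^{-2}\;j\,(g_1-1)\,u_{g_1-1,i}\,u_{g_2,j}&\mbox{if }g_1>g/2,\\[2pt]
4I(kg)^{-1}\;i\,g_2\,u_{g_1-1,i}\,u_{g_2,j}&\mbox{if }g_2\ge g/2,\ i\le I,\\[2pt]
4(I^2kg)^{-1}\;i\,g_2\,u_{g_1,i}\,u_{g_2,j}&\mbox{if }g_2\ge g/2,\ i>I.
\end{cases}
$$
By the second inequality of~(\ref{e20}), the three cases contribute at most
$8kg^{-2}u_{g-1,k}$, $4Ig^{-1}u_{g-1,k}$ and $4I^{-2}g^{-1}u_{g,k}$, respectively.
Since $u_{g,k}\le k^3g^{-1}u_{g-1,k}$, each of these is $O(kg^{-4/3})\,u_{g-1,k}$.
The lemma now follows from~(\ref{e10}). \qed

\proof{\bf [Theorem~\ref{T2}]}
Every sequence with $\min(g,k)\to\infty$ has a subsequence along which $g/k$ is
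bounded or tends to infinity. Along it, Theorem~\ref{T1} and Lemma~\ref{L4}
or~\ref{L5} give $12/s_0\sim\alpha=12g/\sigma(z)$. This proves the statement for
$s_0$. The statement for $s$ follows from Lemma~\ref{L6}. \qed

The condition $k=o(g^{4/3})$ enters only through Lemma~\ref{L6}. We have not
determined whether the formula for $s(g,k)$ holds without it.

\section{The constant for the least sweeping degree}\label{Sconst}

\proof{\bf [Corollary~\ref{C1}]}
Since $2g/k_0\to4$, we have $z(g,k_0)\to z_*$. By Theorem~\ref{T2}, both
$g\,s(g,k_0)$ and $g\,s_0(g,k_0)$ tend to $\sigma(z_*)$. For $k\ge k_0$ we have
$z(g,k)<z_*$, and $\sigma$ is increasing by Appendix~\ref{A1}. So the supremum has
the same limit.

At $z=z_*$ we have $c=6-w_*$ and $z_*^2=c^2-w_*=36-13w_*+w_*^2$. The denominator
in~(\ref{e1}) is then $\frac23(45-2w_*-w_*^2)$, and this gives the stated
expression for $\sigma_*=\sigma(z_*)$. Finally,
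$$
\frac{576}5-\sigma_*=\frac{432\,w_*(19-3w_*)}{5\,(45-2w_*-w_*^2)},
$$
which is positive because $0<w_*<1$. \qed

Theorem~\ref{T2} also shows that $s_0(g,k)\sim42/g$ when $g\to\infty$ and
$k/g\to\infty$. Hence the limit points of $g\,s_0(g,k)$, as $g\to\infty$ with
$k\ge k_0$, form exactly the interval $[42,\sigma_*]$.

\appendix

\section{The monotonicity of $\sigma$}\label{A1}

Multiply the numerator and denominator of $\sigma/24$ by $4\sinh^3z$. They become
\begin{gather*}
z^3(\cosh3z-\cosh z)+4z^4\sinh z-2z^2(\sinh3z-3\sinh z),\\
\tfrac43z^2\sinh3z+8z^3\cosh z-3z(\cosh3z-\cosh z).
\end{gather*}
Both are odd functions. For odd $n$, their coefficients of $z^n/n!$ are
$n(n-1)p_n$ and $nq_n$, respectively, where
$$
p_n=3^{n-3}(n-8)+4n^2-21n+32,\qquad q_n=3^{n-3}(4n-31)+8n^2-24n+19.
$$
These coefficients vanish for $n\le7$ and are positive for $n\ge9$. For $n\ge9$,
$$
0<q_n-4p_n=3^{n-3}-(8n^2-60n+109)<\frac{q_n}{4n-31}.
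$$
So the ratio $\rho_n=(n-1)p_n/q_n$ lies strictly between $\frac{n-1}4-\frac25$ and
$\frac{n-1}4$. It follows that $\rho_9<\rho_{11}<\cdots$ and that
$\rho_n\to\infty$.

With $b_n=nq_n/n!$, we have $\sigma=24\sum\rho_nb_nz^n/\sum b_nz^n$, where the sums
are over odd $n\ge9$. The derivative of this quotient has the sign of
$$
\sum_{m<n}(n-m)(\rho_n-\rho_m)\,b_mb_nz^{m+n-1},
$$
which is positive. Since $p_9=896$ and $q_9=4096$, the function $\sigma$ increases
from $24\rho_9=42$ to $\infty$.

\end{document}
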